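\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\osc}{osc}
\newcommand{\n}{\mathbf{n}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\tD}{\tilde D}
\begin{document}

\begin{center}
{\large\bf Collapse of inhomogeneous non-spherical scalar field distributions\\ with a dark energy potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}
{\em PACS Nos.: 04.20.Dw; 04.20.Ex; 95.36.+x}
\vspace{0.5cm}

\begin{abstract}
The collapse of a minimally coupled scalar field is studied in planar, cylindrical, toroidal and pseudoplanar symmetry, for arbitrarily large contracting data periodic in the remaining coordinate. The potential may have either sign, and it and its first two derivatives grow at most like $e^{\lambda|\phi|}$. It is proved that every inhomogeneous solution collapses to zero area. In the dark energy range $\lambda<\sqrt2$, every inhomogeneous solution ends in a crushing singularity at which the potential is negligible. The number $\sqrt2$ is sharp. For diagonal metrics the singularity is of Kasner type, and the curvature diverges uniformly on an open and dense set of data.
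\end{abstract}

\section{Introduction}

Matter that obeys the strong energy condition cannot halt a contraction which has set in everywhere. A scalar field with a positive potential need not obey this condition, and for this reason it can serve as dark energy. The fate of a contracting distribution of such a field is therefore less clear. The flat contracting de Sitter model never becomes singular, and in other models the symmetry orbits stop shrinking at a Cauchy horizon.

Ganguly and Banerjee \cite{gb} took up this question in the planar, cylindrical, toroidal and pseudoplanar symmetries. They assumed a separable metric, a homogeneous field and a potential proportional to the kinetic energy, and they found collapsing modes even with the equation of state of dark energy. Related exact models were later given in spherical symmetry \cite{gb2,cb}. Such solutions show that collapse is possible. They do not show whether it is typical, or what a typical end state looks like.

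For general inhomogeneous data much is known when there is no potential. The singularity is understood in polarized Gowdy spacetimes \cite{im,cim}, in general $T^3$-Gowdy spacetimes \cite{rin}, and in plane symmetry with a massless field \cite{ren}. Even a constant potential $\Lambda$ makes the problem harder. Extending work of Isenberg and Weaver \cite{iw}, Smulevici \cite{smu} proved that the orbit area tends to zero in non-polarized $T^2$-symmetric vacuum spacetimes with $\Lambda>0$. Ames, Beyer, Isenberg and Oliynyk \cite{abio} treated polarized data near certain Kasner solutions, and noted that no general result was available in the polarized case. For a non-constant potential, homogeneous models have been analysed in detail \cite{fos,rinh}, and Narita \cite{nar} studied global existence and constructed singular solutions in Gowdy symmetry. Without any symmetry, Oude Groeniger, Petersen and Ringstr\"om \cite{opr}, building on \cite{frs}, and Franco-Grisales \cite{fg} proved that a singularity forms if the data are subcritical and the mean curvature is large compared with their norms. Those data are already close to the singularity.

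The present work treats the symmetries of \cite{gb} with no ansatz and no restriction on the size of the data, taking the non-ignorable coordinate to be periodic. We show that \emph{any inhomogeneity at all forces the collapse}. For potentials in the dark energy range it also forces the potential to become negligible, so that the field ends up either stiff or dynamically irrelevant. The same argument settles the polarized case left open in \cite{smu,abio}.

The field equations are set up in section 2. Section 3 proves the collapse to zero area. Section 4 determines the end state for dark energy potentials and shows that their range is sharp. Section 5 deals with the curvature for diagonal metrics, and section 6 discusses the results.

\section{Field Equations}

With $8\pi G=1$ and signature $(-+++)$, the equations are $R_{\mu\nu}=\phi_{,\mu}\phi_{,\nu}+Vg_{\mu\nu}$ and $\Box\phi=V'(\phi)$. We use the Gowdy metric
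\begin{equation}\label{metric}
ds^2=-N^2d\tau^2+N^2b^2d\theta^2+e^{-\tau}\left[e^{2\omega}(d\xi+q\,d\eta)^2+e^{-2\omega}d\eta^2\right],
\end{equation}
where $N>0$, $b>0$, $\omega$, $q$ and $\phi$ depend on $\tau$ and on $\theta\in\mathbb R/2\pi\mathbb Z$. The area element of the orbits is $e^{-\tau}$, so the contraction is towards increasing $\tau$, which we call the future. For $q=0$ this is the metric of \cite{gb} in areal time. It is pseudoplanar, cylindrical or toroidal according as none, one or both of $\eta,\xi$ are angles, and planar if also $\omega=0$. The ranges of $\eta$ and $\xi$ play no part in the estimates. The function $q$ adds the second gravitational polarization.

Regard $\Psi=(\phi,\omega,q)$ as a map into $\mathbb R^3$ with the metric $d\phi^2+2d\omega^2+\frac12e^{4\omega}dq^2$. This is the product of a line and a hyperbolic plane. It is complete, and $\n=\partial_\phi$ is a parallel unit vector field. Dots, norms and $\nabla$ refer to this metric, and $X^\phi=X\cdot\n$. Put
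\[
D=b^{-1}\partial_\theta,\quad X=\partial_\tau\Psi,\quad Y=D\Psi,\quad Q=|X|^2+|Y|^2,\quad W=N^2V(\phi).
\]
The field equations are
\begin{align}
\partial_\tau\ln b&=1-2W,\label{b}\\
\partial_\tau\ln N^2&=-\tfrac32-Q+2W,\label{N}\\
\nabla_\tau X&=\nabla_DY+2WX-N^2V'\n,\label{X}\\
\nabla_\tau Y&=\nabla_DX+(2W-1)Y,\label{Y}\\
D\ln N^2&=-2X\cdot Y.\label{con}
\end{align}
For $q=0$ they follow from equations (2)--(6) of \cite{gb} and the wave equation for $\phi$. The terms in $q$ are the usual wave map terms \cite{rin}. The one remaining Einstein equation follows from the Bianchi identity.

By \emph{data} we mean smooth $(b,N,\Psi,X)$ at $\tau=0$ satisfying (\ref{con}), with the $C^\infty$ topology. The evolution system is symmetric hyperbolic. It preserves (\ref{con}), since $\partial_\theta\ln N^2+2X\cdot\partial_\theta\Psi$ obeys $f_\tau=2Wf$. So there is a unique smooth solution on a maximal interval $[0,\tau_*)$. It depends smoothly on the data on compact time intervals, and it continues as long as the unknowns stay in a compact set and their first derivatives stay bounded \cite{maj}.

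We call the data \emph{exceptional} if $Y=0$ and $X=x\n$ with $x$ constant. Then $N$ is constant by (\ref{con}), and $b$ can be made constant by a change of $\theta$. The solution is a homogeneous, plane symmetric Bianchi I model. The non-exceptional data form an open set. It is dense, because one may add $\epsilon\cos\theta$ to $\phi$ and $-2x\epsilon\cos\theta$ to $\ln N^2$ in exceptional data.

The potential is smooth and is assumed to have \emph{growth rate} $\lambda\ge0$, by which we mean
\[
|V|+|V'|+|V''|\le Ce^{\lambda|\phi|}.
\]
Polynomials and periodic potentials have every positive growth rate. We fix a smooth $U(\phi)>0$ with
\begin{equation}\label{U}
|V|\le U,\qquad |V'|+|V''|\le CU,\qquad |U'|\le\lambda U,
\end{equation}
for instance a large multiple of $\cosh\lambda\phi$, and define
\[
H=N^2U(\phi),\qquad \kappa=\tfrac14(6-\lambda^2).
\]
Thus $|W|\le H$. Equations (\ref{b}) and (\ref{N}) give
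\begin{align}
\partial_\tau\ln(bH)&=-\tfrac12-Q+(U'/U)X^\phi\le-\tfrac12-Q+\lambda\sqrt Q,\label{bH}\\
\partial_\tau\ln H&\le-\kappa+2H,\quad\text{that is,}\quad \partial_\tau H^{-1}\ge\kappa H^{-1}-2.\label{H}
\end{align}

With $D_\pm=\partial_\tau\pm D$ and $P_\pm=X\pm Y$, equations (\ref{X}) and (\ref{Y}) read
\begin{equation}\label{P}
\nabla_{D_\mp}P_\pm=-\tfrac12(P_\pm-P_\mp)+2WP_\pm-N^2V'\n.
\end{equation}
We shall use the light cone estimate familiar from vacuum Gowdy spacetimes \cite{mon,rin}. If $\nabla_{D_\mp}f_\pm=-\frac12(f_\pm-f_\mp)+g_\pm$, and $\|\cdot\|$ is the maximum over $\theta$ and both signs, then
\begin{equation}\label{cone}
\|f(\tau)\|\le\|f(\tau_1)\|+\int_{\tau_1}^\tau\|g(s)\|\,ds.
\end{equation}
To see this, integrate $e^{\tau/2}f_\pm$ along the characteristics and apply Gr\"onwall's inequality to $e^{\tau/2}\|f\|$.

Below, $C$ denotes constants that may depend on the solution but not on $(\tau,\theta)$. The symbols $H_{\max}$, $H_{\min}$ and $\osc$ denote the maximum, minimum and oscillation over $\theta$ at fixed $\tau$.

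\section{Collapse to zero area ($\lambda$ arbitrary)}

\begin{theorem}\label{t1}
Let $V$ have any finite growth rate. For all non-exceptional data $\tau_*=\infty$, so the area of the orbits tends to zero.
\end{theorem}

The solution then covers the whole future Cauchy development, in which the orbits cannot degenerate. The exceptional data have to be excluded. For $V=\Lambda>0$ and $X=Y=0$ one has $W_\tau=W(2W-\frac32)$. Here $W=\frac34$ is de Sitter space, and $W>\frac34$ gives $\tau_*<\infty$.

Theorem \ref{t1} follows at once from the next lemma and proposition.

\begin{lemma}\label{cont}
If $\tau_*<\infty$, then $\int_0^{\tau_*}H_{\max}\,d\tau=\infty$.
\end{lemma}

\begin{proof}
Suppose the integral is finite. By (\ref{H}), $H$ is bounded, and so are $W$, $N^2V'$ and $N^2V''$. Equation (\ref{b}) bounds $\ln b$. Equations (\ref{P}) and (\ref{cone}), with Gr\"onwall's inequality, bound $P_\pm$. Hence $\Psi$ stays in a compact set, and (\ref{N}) bounds $\ln N$. Now (\ref{con}) bounds $N_\theta$ and $W_\theta$, and the $\theta$-derivative of (\ref{b}) bounds $b_\theta$.

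Write (\ref{P}) in a global orthonormal frame of the target and differentiate in $\theta$. The result is a linear system along the same characteristics for $\partial_\theta P_\pm$, with bounded coefficients and sources. So all first derivatives are bounded and the solution continues past $\tau_*$, a contradiction.
\end{proof}

\begin{proposition}\label{rigid}
Suppose that $\tau_*<\infty$ or $\lambda<\sqrt2$. If $\int_0^{\tau_*}H_{\max}\,d\tau=\infty$, then the data are exceptional.
\end{proposition}

Estimates like (\ref{bH}), combined with a lower bound on an energy, are the basis of \cite{iw,smu}. The conformal length $L$ below is also used for fluids in \cite{ll}. With a potential the energy has no obvious lower bound. We shall instead bound from below the product of $L$ and the energy of the inhomogeneous part of the solution.

\begin{proof}
Define
\[
L=\int b\,d\theta,\quad M=\int bH\,d\theta,\quad
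\mathcal E=\int b(1+Q)\,d\theta,\quad G=\int bH(1+Q)\,d\theta,
\]
and write $\langle f\rangle=L^{-1}\int bf\,d\theta$.

\medskip\noindent\emph{Step 1: $G$ is integrable.}
If $\lambda<\sqrt2$, the right side of (\ref{bH}) is at most $-\sigma(1+Q)$ for some $\sigma>0$, so $M_\tau\le-\sigma G$. For any $\lambda$ it is at most $\frac12\lambda^2-\frac12(1+Q)$, so $M_\tau\le\frac12\lambda^2M-\frac12G$. Under either hypothesis,
\begin{equation}\label{Gint}
M\le C,\qquad \int_0^{\tau_*}G\,d\tau<\infty.
\end{equation}
By (\ref{con}) and (\ref{U}), $|H_\theta|+|W_\theta|\le CbH(1+|X|)|Y|$. Therefore
\begin{equation}\label{osc}
\osc H+\osc W\le CG.
\end{equation}
Since $H_{\max}$ is not integrable, (\ref{Gint}) and (\ref{osc}) give
\begin{equation}\label{Hmin}
\int_0^{\tau_*}H_{\min}\,d\tau=\infty.
\end{equation}

\medskip\noindent\emph{Step 2: $H$ is bounded below.}
The number $z_0=2\int_0^{\tau_*}e^{-\kappa s}ds$ is finite under either hypothesis. For $\tau\ge\tau_1$, inequality (\ref{H}) gives
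\[
H^{-1}(\tau,\theta)\ge e^{\kappa(\tau-\tau_1)}\left[H^{-1}(\tau_1,\theta)-z_0\right].
\]
If the bracket were positive at some $(\tau_1,\theta)$, then $H(\cdot,\theta)$ would be integrable up to $\tau_*$, contrary to (\ref{Hmin}). Thus $H\ge1/z_0$ everywhere, and $L\le z_0M\le C$.

\medskip\noindent\emph{Step 3: $H_{\max}\le CH_{\min}$.}
From (\ref{b}), (\ref{X}) and (\ref{Y}), after an integration by parts,
\[
\mathcal E_\tau=\int b\left[1-2W+(2W+1)|X|^2+(2W-1)|Y|^2-2N^2V'X^\phi\right]d\theta.
\]
By Step 2, $|\mathcal E_\tau|\le CG$, so $\mathcal E$ is bounded. By (\ref{con}),
\[
\osc\ln H\le\int b\,(2|X|+\lambda)|Y|\,d\theta\le C\mathcal E\le C.
\]

\medskip\noindent\emph{Step 4: the inhomogeneity cannot decay.}
Let $x(\tau)=\langle X^\phi\rangle$, $Z=X-x\n$ and
\[
E=\int b\,(|Z|^2+|Y|^2)\,d\theta,\qquad F=LE.
\]
Then $F(0)=0$ exactly for exceptional data. As $\n$ is parallel, $\nabla_DZ=\nabla_DX$ and
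\[
\nabla_\tau Z=\nabla_DY+2WZ+(S-x_\tau)\n,\qquad S=N^2(2xV-V').
\]
Since $\int bZ^\phi d\theta=0$, the term $x_\tau$ drops out of $E_\tau$, and $S$ may be replaced by $S-\langle S\rangle$. So
\[
E_\tau=\int b\left[(2W+1)|Z|^2+(2W-1)|Y|^2+2Z^\phi(S-\langle S\rangle)\right]d\theta.
\]
Also $L_\tau=(1-2\langle W\rangle)L$. In the product the mean value of $W$ cancels:
\begin{equation}\label{F}
F_\tau=2L\int b\left[|Z|^2+(W-\langle W\rangle)(|Z|^2+|Y|^2)+Z^\phi(S-\langle S\rangle)\right]d\theta.
\end{equation}
The first term is non-negative. The second is at least $-CGF$ by (\ref{osc}). For the third, (\ref{con}), (\ref{U}) and the Cauchy--Schwarz inequality give
\[
\osc S\le C(1+|x|)\int bH(1+|X|)|Y|\,d\theta\le C(1+|x|)\sqrt{GH_{\max}E},
\]
while $\int b|Z^\phi|\,d\theta\le\sqrt{LE}$. The third term is thus bounded in modulus by
\[
CF\sqrt{G\,H_{\max}L(1+|x|)^2}.
\]
Now $L(1+|x|)^2\le2\mathcal E$, and $H_{\max}\mathcal E\le CH_{\min}\mathcal E\le CG$ by Step 3. Altogether $F_\tau\ge-CGF$. By (\ref{Gint}) there is a $c>0$ with $F(\tau)\ge cF(0)$ on $[0,\tau_*)$.

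\medskip\noindent\emph{Step 5: conclusion.}
We have $E=\int bQ\,d\theta-Lx^2\le\mathcal E$ and $L\le C$. Hence
\[
G\ge H_{\min}E=H_{\min}F/L\ge C^{-1}cF(0)\,H_{\min}.
\]
The left side is integrable and $H_{\min}$ is not. Therefore $F(0)=0$.
\end{proof}

These proofs never differentiate $V$ with respect to time. So Theorem \ref{t1} also holds for the system (\ref{b})--(\ref{con}) with a smooth $V(\tau,\phi)$, provided that (\ref{U}) holds with some $U(\phi)$ on each bounded interval of $\tau$. This has a consequence for vacuum spacetimes with twist.

\begin{corollary}
In a polarized $T^2$-symmetric vacuum spacetime with any cosmological constant $\Lambda$ and a Cauchy surface of constant orbit area, the area tends to zero in the contracting direction unless the spacetime is spatially homogeneous.
\end{corollary}

\begin{proof}
In the gauge of \cite[section 2]{abio} with orthogonal Killing fields and a single twist constant $J$, the metric is
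\[
e^{2(\nu-u)}(-\alpha\,dt^2+d\theta^2)+e^{2u}(d\xi+g_1d\theta)^2+t^2e^{-2u}(d\eta+g_2d\theta)^2.
\]
Put $t=e^{-\tau}$, $N^2=t^2\alpha e^{2\nu-2u}$ and $b=1/(t\sqrt\alpha)$, and let $\sqrt2(u+\tau/2)$ play the role of $\phi$. The equations given there for $u,\nu,\alpha$ become (\ref{b})--(\ref{con}), with the other two components of $\Psi$ constant and
\[
V=\Lambda+\tfrac14J^2e^{3\tau+\sqrt2\phi}.
\]
The functions $g_1,g_2$ follow by integration in time. Theorem \ref{t1} applies. For exceptional data $u$, $N$ and $b$ can be taken independent of $\theta$. So can $g_1$ and $g_2$, after shifting $\xi$ and $\eta$ by functions of $\theta$.
\end{proof}

Together with Theorem 2 of \cite{smu} on the non-polarized case, this shows that for $\Lambda>0$ the area fails to reach zero only in spatially homogeneous $T^2$-symmetric vacuum spacetimes.

\section{Dark energy potentials}

The potential $V_0e^{\lambda\phi}$ with $V_0>0$ and $\lambda<\sqrt6$ has a power law solution with equation of state parameter $w=\lambda^2/3-1$. It acts as dark energy, $w<-1/3$, precisely for $\lambda<\sqrt2$. This is also the range $\kappa>1$ that appears in Proposition \ref{rigid}.

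\subsection{$\lambda<\sqrt2$}

Let $\Theta$ be the mean curvature of the slices of constant $\tau$. Let $\rho$ and $p$ be the energy density and mean pressure of the field for the normal observers, let $w=p/\rho$, and let $R$ be the Ricci scalar.

\begin{theorem}\label{t2}
Let $V$ have growth rate $\lambda<\sqrt2$. Every non-exceptional solution has the following properties.
\begin{enumerate}
\item[(a)] Causal curves to the future of $\tau=0$ have uniformly bounded length, and $\Theta\to-\infty$ uniformly as $\tau\to\infty$.
\item[(b)] The potential becomes negligible: $|V(\phi)|/\Theta^2=O(e^{-\kappa\tau})$.
\item[(c)] There are a Lipschitz function $A$ and a continuous function $B$ such that $\phi=A(\theta)\tau+B(\theta)+O(e^{-\tau})$ and $\phi_\tau=A(\theta)+O(e^{-\tau})$.
\item[(d)] Along any future inextendible causal curve, $\theta$ tends to a limit $\theta_\infty$. If $A(\theta_\infty)\ne0$, then $w\to1$ and $R\to-\infty$. If $A(\theta_\infty)=0$, then $\rho/\Theta^2\to0$.
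\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{t1} and Proposition \ref{rigid}, $\tau_*=\infty$ and $H_{\max}$ is integrable. So $H<\kappa/2$ on some slice. By (\ref{H}), $H^{-1}-2/\kappa$ then grows at least like $e^{\kappa\tau}$. Using (\ref{b}), (\ref{N}), (\ref{P}) and (\ref{cone}), we obtain
\begin{equation}\label{decay}
H\le Ce^{-\kappa\tau},\quad C^{-1}\le e^{-\tau}b\le C,\quad N\le Ce^{-3\tau/4},\quad |P_\pm|\le C.
\end{equation}
The length of a causal curve is at most $\int N\,d\tau$, and
\[
\Theta=N^{-1}\partial_\tau\ln(Nbe^{-\tau})=-N^{-1}\left(\tfrac34+\tfrac12Q+W\right).
\]
This proves (a) and (b).

Let $\tD=e^\tau D$, which is comparable to $\partial_\theta$. By (\ref{b}), $[\partial_\tau,\tD]=[D_\pm,\tD]=2W\tD$. Apply $\tD$ to the $\n$-component of (\ref{P}). For $f_\pm=\tD P_\pm^\phi$ this gives
\[
D_\mp f_\pm=-\tfrac12(f_\pm-f_\mp)+4Wf_\pm+2P^\phi_\pm\,\tD W-\tD(N^2V').
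\]
By (\ref{con}) and (\ref{decay}),
\[
|\tD W|+|\tD(N^2V')|\le CHe^\tau|Y|\le Ce^{(1-\kappa)\tau},
\]
which is integrable because $\kappa>1$. So $f_\pm$ is bounded, by (\ref{cone}) and Gr\"onwall's inequality. From $\partial_\tau\tD\phi=\tD X^\phi+2W\tD\phi$ we then get $\tD\phi=O(1+\tau)$. With (\ref{X}) this yields
\begin{equation}\label{asym}
\partial_\theta X^\phi=O(1),\quad DX^\phi,\ DY^\phi,\ \partial_\tau X^\phi=O(e^{-\tau}),\quad Y^\phi=O\big((1+\tau)e^{-\tau}\big).
\end{equation}
Integrating twice in $\tau$ proves (c).

On a causal curve $|d\theta/d\tau|\le1/b\le Ce^{-\tau}$, so $\theta$ converges. Finally,
\begin{gather*}
N^2\rho=\tfrac12(X^\phi)^2+\tfrac12(Y^\phi)^2+W,\qquad
N^2p=\tfrac12(X^\phi)^2-\tfrac16(Y^\phi)^2-W,\\
N^2R=-(X^\phi)^2+(Y^\phi)^2+4W.
\end{gather*}
These tend uniformly to $\frac12A^2$, $\frac12A^2$ and $-A^2$, which proves (d).
\end{proof}

The condition that $H<\kappa/2$ on a given slice is open in the data. Hence the constants in (\ref{decay}) and (\ref{asym}) can be chosen uniformly in a neighbourhood of any non-exceptional data.

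\subsection{$\lambda>\sqrt2$}

The range in Theorem \ref{t2} cannot be widened beyond $\sqrt2$.

\begin{proposition}\label{sharp}
For $V=V_0e^{\lambda\phi}$ with $V_0>0$ and $\sqrt2<\lambda<\sqrt6$, there is an inhomogeneous solution with $\tau_*=\infty$ for which $V/\Theta^2\to2\kappa/9>0$.
\end{proposition}

\begin{proof}
We use a rotating ansatz, like the one which represents Bianchi VII$_0$ models as Gowdy spacetimes:
\[
\phi=\tfrac12\lambda\tau+r(\tau)\cos\theta,\quad \sqrt2\,\omega=r(\tau)\sin\theta,\quad q=0,\quad
b=\frac1{c(\tau)},\quad N^2=\frac{W(\tau)}{V(\phi)}.
\]
Both sides of (\ref{con}) equal $\lambda cr\sin\theta$. The other equations reduce to
\[
r_\tau=u,\quad u_\tau=2Wu-c^2r,\quad c_\tau=(2W-1)c,\quad W_\tau=W(2W-\kappa-u^2-c^2r^2).
\]
At the equilibrium $(r,u,c,W)=(1,0,0,\kappa/2)$ the eigenvalues are $0,\kappa,\kappa-1,\kappa$. Since $0<\kappa<1$, there is a one-dimensional stable manifold, tangent to the $c$ direction \cite[Theorem 3.2.1]{gh}. Its branch with $c>0$ gives a solution with $r\to1$, $Q\to\lambda^2/4$ and $W\to\kappa/2$. Then $N\Theta\to-3/2$, and the claim follows.
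\end{proof}

\section{Planar, cylindrical, toroidal and pseudoplanar symmetry ($q=0$)}

For the diagonal metrics of \cite{gb} the singularity can be described fully. The target is now the Euclidean plane, with coordinates $\psi=(\phi,\sqrt2\,\omega)$. Let $\mathcal K=R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}$.

\begin{theorem}\label{t3}
Let $q=0$ and let $V$ have growth rate $\lambda<\sqrt2$.
\begin{enumerate}
\item[(a)] For every non-exceptional solution, $\psi_\tau$ converges uniformly to a Lipschitz function $\A(\theta)=(A_1,A_2)$. Put
\[
s=\tfrac34+\tfrac12|\A|^2,\qquad s_1=s-1,\qquad s_{2,3}=\tfrac12\mp A_2/\sqrt2.
\]
The eigenvalues of the second fundamental form, divided by $\Theta$, tend to Kasner exponents $p_i=s_i/s$, with $\sum p_i=1$ and $\sum p_i^2+(A_1/s)^2=1$. Moreover, uniformly in $\theta$,
\begin{equation}\label{K}
N^4\mathcal K\to4\sum_is_i^2(s-s_i)^2+4\sum_{i<j}s_i^2s_j^2.
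\end{equation}
\item[(b)] In planar symmetry, $\mathcal K\to\infty$ uniformly for every non-exceptional solution.
\item[(c)] In the other three symmetries, $\mathcal K\to\infty$ uniformly for an open and dense set of data.
\end{enumerate}
In cases (b) and (c) the spacetime has no $C^2$ extension through its future boundary.
\end{theorem}

\begin{proof}
(a) Both coordinate fields of the target are now parallel, so the proof of (\ref{asym}) applies to both components of $X$ and $Y$. Thus $X\to\A$, and $Y$, $DX$, $DY$, $X_\tau$, $Y_\tau$, $W$ and $W_\tau$ all tend to zero uniformly. By (\ref{b}) and (\ref{N}), the $\tau$-derivatives of the logarithms of $N$, $Nb$ and $e^{-\tau/2\pm\omega}$ tend to $-s$, $-s_1$ and $-s_{2,3}$. This gives the exponents, and their two relations follow by substitution.

In the orthonormal frame of (\ref{metric}), the components $N^2R_{abcd}$ are polynomials in the first and second $\partial_\tau$ and $D$ derivatives of these logarithms. The logarithm of $Nb$ is differentiated only in $\tau$. By the limits above and (\ref{con}), all the second derivatives that occur tend to zero, and so do all terms containing $D$. So the components tend to those of the homogeneous metric with lapse $e^{-s\tau}$ and scale factors $e^{-s_i\tau}$. Up to sign and symmetries, these are $s_i(s-s_i)$ for $R_{0i0i}$, $s_is_j$ for $R_{ijij}$, and zero otherwise. This proves (\ref{K}).

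(b) Since $s_2+s_3=1$, the limit in (\ref{K}) vanishes only if $s_2s_3=0$ and $s_1=0$. That is, $\A$ must equal one of the two points
\[
\A^\pm=(0,\pm1/\sqrt2).
\]
If $\A(\theta)$ avoids both points, then $\mathcal K\ge C^{-1}N^{-4}\to\infty$ uniformly. In planar symmetry $A_2=0$, so this always holds.

(c) The convergence $X\to\A$ is locally uniform in the data, so $\A$ depends continuously on non-exceptional data in the supremum norm. Hence the non-exceptional data for which $\A$ avoids $\A^\pm$ form an open set. It remains to approximate any non-exceptional data by such data.

Choose a neighbourhood $\mathcal U$ of the given data on which (\ref{decay}) and (\ref{asym}) hold with fixed constants. Let $\tau_1$ be a large time, to be fixed below. For $\epsilon\in\mathbb R^2$, change the solution at $\tau=\tau_1$ by
\[
X\mapsto X+\epsilon,\qquad \ln N^2\mapsto\ln N^2-2\epsilon\cdot\psi,
\]
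keeping $b$ and $\psi$ fixed. This preserves (\ref{con}). For $\epsilon$ in a small disc the new solution extends back to $\tau=0$. Its data there lie in $\mathcal U$ and tend to the given data as $\epsilon\to0$.

Let $\delta$ denote the derivative in $\epsilon$ along a unit vector $\mathbf v$, and let $f_\pm=\delta P_\pm-\mathbf v$. At $\tau=\tau_1$ we have $f_\pm=0$, $\delta\psi=0$, $\delta b=0$ and $|\delta\ln N^2|\le C(1+\tau_1)$. From (\ref{P}),
\begin{equation}\label{var}
D_\mp f_\pm=-\tfrac12(f_\pm-f_\mp)+2W\delta P_\pm+2P_\pm\delta W-\delta(N^2V')\n\mp(\delta\ln b)DP_\pm.
\end{equation}
Put $\mu(\tau)=1+\sup_{[\tau_1,\tau]}\|f\|$. The constants below do not depend on $\tau_1$ or $\epsilon$. We have
\begin{gather*}
|\delta\psi|\le\tau\mu,\qquad |\delta Q|\le C\mu,\\
|\delta W|+|\delta(N^2V')|\le CH\left(|\delta\ln N^2|+|\delta\psi|\right).
\end{gather*}
The variation of (\ref{N}) and Gr\"onwall's inequality give $|\delta\ln N^2|\le C(1+\tau)\mu$. Since $\kappa>1$, it follows that $|\delta W|+|\delta(N^2V')|\le Ce^{-\tau}\mu$. The variation of (\ref{b}) then gives $|\delta\ln b|\le C\mu$. Also $DP_\pm=O(e^{-\tau})$. So the last four terms of (\ref{var}) are bounded by $Ce^{-\tau}\mu$, and (\ref{cone}) yields
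\[
\mu-1\le Ce^{-\tau_1}\mu.
\]
Fix $\tau_1$ with $Ce^{-\tau_1}\le\frac13$. Then $|\delta X-\mathbf v|\le\frac12$ for all $\tau\ge\tau_1$. Integrating along segments in the disc and letting $\tau\to\infty$, we find
\[
|\A_\epsilon(\theta)-\A_{\epsilon'}(\theta)|\ge\tfrac12|\epsilon-\epsilon'|.
\]
The functions $\A_\epsilon$ have a common Lipschitz constant. So if $\A_\epsilon(\theta)=\A_{\epsilon'}(\theta')=\A^+$, then $|\epsilon-\epsilon'|\le C|\theta-\theta'|$. The set of $\epsilon$ for which $\A_\epsilon$ meets $\A^+$ is therefore a Lipschitz image of a subset of the circle, and has zero area. The same holds for $\A^-$. Thus there are arbitrarily small $\epsilon$ for which $\A_\epsilon$ avoids both points.

Finally, in a $C^2$ extension through the future boundary, some future directed timelike geodesic would reach that boundary with $\mathcal K$ bounded. But $\tau\to\infty$ along such a geodesic, so $\mathcal K\to\infty$.
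\end{proof}

\section{Discussions}

For potentials of at most exponential growth, collapse in these symmetries is the rule. The only periodic contracting solutions that can avoid it are homogeneous and plane symmetric. In the dark energy range, any inhomogeneity, however small, leads to a singularity at which the potential is negligible. So an inhomogeneous dark energy field does collapse, but it does not remain dark energy while it drives the collapse.

This may be compared with the modes of \cite{gb}, which have $V=m\dot\phi^2$ and keep $w<-1/3$ to the end when $m>1$. In the planar model there, with $k_1,C_3>0$, the scale factor vanishes linearly at a time $T_s$. Equations (13) and (19) of that paper then give $\dot\phi^2\sim(T_s-T)^{-6/(1+2m)}$ up to a constant factor. For $m>1$ the field tends to a finite value $\phi_s$, and $V$ diverges like $|\phi-\phi_s|^{-3/(m-1)}$. That mode therefore requires a potential with a singularity at a finite value of the field, and it does not conflict with Theorem \ref{t2}.

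We have assumed that $\theta$ is periodic and that the orbit area is constant on the initial slice, and we have studied only the contracting direction. The results do not cover an isolated cylinder with an axis and an exterior region. Theorem \ref{t2} and Proposition \ref{sharp} leave the single value $\lambda=\sqrt2$ undecided. We have also not shown that the potential is generically negligible for $\sqrt2<\lambda<\sqrt6$. For $q\ne0$, curvature blow-up is proved only where $A\ne0$.

\end{document}
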